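\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Defective coloring of blowups via ten pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Kang and Zwaneveld conjectured that the chromatic number of a graph $G$ equals the $d$-defective chromatic number of its clique blowup $G\boxtimes K_{d+1}$. Norin and Steiner refuted this for every $d\ge 2$, using a list coloring construction of Bohman and Holzman. We give a short, self-contained proof of their theorem, in which one graph serves for all $d$: the join of ten $5$-cycles has chromatic number $30$, while its blowup has a $d$-defective coloring with $29$ colors for every $d\ge 2$.
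\end{abstract}

\maketitle

\section{Introduction}

A coloring of the vertices of a graph $G$ is \emph{$d$-defective} if each vertex shares its color with at most $d$ of its neighbors. The least number of colors in such a coloring is denoted by $\chi^d(G)$, so that $\chi^0(G)$ is the chromatic number $\chi(G)$. Background on defective colorings can be found in the survey of Wood~\cite{wood}.

The \emph{blowup} $G\boxtimes K_{d+1}$ has vertex set $V(G)\times[d+1]$, with distinct vertices $(u,i)$ and $(v,j)$ adjacent exactly when $u=v$ or $uv\in E(G)$. If we start from a proper coloring of $G$ and give each $(v,i)$ the color of $v$, the result is $d$-defective. Hence $\chi^d(G\boxtimes K_{d+1})\le\chi(G)$. In their work on spectral bounds, Guo, Kang and Zwaneveld proposed that one can never do better.

\begin{conjecture}[Guo, Kang and Zwaneveld~\cite{guo}]\label{con}
The equality $\chi^d(G\boxtimes K_{d+1})=\chi(G)$ holds for all graphs $G$ and all $d\ge 0$.
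\end{conjecture}

They verified this for $d\le 1$, for perfect graphs, and for graphs with $\chi(G)\le 4$. The main theorem of Norin and Steiner~\cite{norin} is that the conjecture fails for every other value of $d$.

\begin{theorem}[Norin and Steiner, cf.~Theorem~1.2 in~\cite{norin}]\label{thm:ns}
Let $d\ge 2$ and $k:=2d^3+2d^2+d+3$. Then some graph $G$ satisfies $\chi^d(G\boxtimes K_{d+1})\le k<\chi(G)$.
\end{theorem}

Their proof takes the counterexamples of Bohman and Holzman~\cite{bohman} to a list coloring conjecture of Reed, and encodes the lists by attaching a clique with one vertex for each color. The difficulty thus lies in the cited counterexamples. Smaller ones were built by Haxell and Wdowinski~\cite{haxell}, using an iterative construction of graphs without independent transversals. More recently, Lecomte~\cite{lecomte} found a $5$-chromatic graph on $29$ vertices which violates Conjecture~\ref{con} whenever $d\equiv 2\pmod 3$. It encodes a graph of Szab\'o and Tardos~\cite{szabo} without an independent transversal, by means of an attached clique and paths that pass on forced colors. For the other values of $d$, the argument in~\cite{lecomte} again relies on~\cite{bohman}.

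The proof in this note needs no lists, transversals or encoding, and it uses no earlier result. We take a graph whose chromatic number is evident and write down a coloring of its blowup.

\begin{theorem}\label{thm:main}
Let $J$ be the join of ten $5$-cycles. Then $\chi(J)=30$, and $\chi^d(J\boxtimes K_{d+1})\le 29$ for every $d\ge 2$.
\end{theorem}

Taking further joins, as in~\cite{norin}, gives examples of every larger chromatic number.

\begin{corollary}\label{cor}
For every integer $n\ge 30$ there is a graph $G$ with $\chi(G)=n$ such that $\chi^d(G\boxtimes K_{d+1})\le n-\lfloor n/30\rfloor$ for every $d\ge 2$.
\end{corollary}

The case $n=k+1$ gives Theorem~\ref{thm:ns}. When $30$ divides $n$, we recover the ratio $\frac{30}{29}$ of~\cite[Corollary~1.5]{norin}, without the assumption $d\equiv 2\pmod 3$ made there. We have chosen $J$ to keep the proof short, and do not claim that the number $30$ is optimal.

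\begin{problem}
Find the least chromatic number of a graph that violates Conjecture~\ref{con} for all $d\ge 2$ simultaneously.
\end{problem}

Several ingredients of our coloring have appeared before. The saving comes from a color class which is a blown-up $4$-cycle, and monochromatic $4$-cycles also drive the example in~\cite{lecomte}, where they are inherited from~\cite{szabo}. Two observations of Guo, Kang and Zwaneveld are close to our argument as well. They exhibit a $2$-defective coloring of $C_5\boxtimes K_3$ that does not come from a coloring of $C_5$~\cite[Figure~1]{guo}, and they note that the join of six independent sets of size three has a $2$-defective $5$-coloring~\cite[end of Section~2]{guo}. Finally, Norin and Steiner use joins, together with a division of $[d+1]$ into three blocks, to amplify a given counterexample. What we add is that joins can create a counterexample out of pentagons, each of which satisfies the conjecture.

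We close with a remark on the largest possible ratio. In a separate result, which we neither use nor reprove, Norin and Steiner~\cite[Theorem~1.3]{norin} show that $\chi(G)\le 2\chi^d(G\boxtimes K_{d+1})$. Lecomte~\cite{lecomte} proves that the factor $2$ is optimal for each $d\ge 2$, by placing copies of a fixed obstruction on the vertices of a Kneser graph. So the ratio in Corollary~\ref{cor} is not the best known. Our contribution is the short proof, and an example that does not depend on $d$.

\medskip

\paragraph*{\textbf{Notation.}} We write $[t]$ for $\{1,\ldots,t\}$. The \emph{fiber} of a vertex $v$ of $G$ is the clique $\{v\}\times[d+1]$ in $G\boxtimes K_{d+1}$. The \emph{join} of graphs $G_1,\ldots,G_m$ consists of disjoint copies of these graphs together with all edges between different copies. In a proper coloring no two of the copies can share a color, so the join has chromatic number $\chi(G_1)+\cdots+\chi(G_m)$.

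\section{Proofs of the results}

We begin with Theorem~\ref{thm:main}. The join of two pentagons is $6$-chromatic, but five colors suffice for all but at most $\frac45(d+1)$ vertices of its blowup. The vertices left over from five such pairs therefore need only four more colors instead of five.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\chi(C_5)=3$, we have $\chi(J)=30$.

Fix $d\ge 2$ and put $a:=\lfloor (d+1)/3\rfloor$. Then $a\ge 1$, and so $d+1\le 3a+2\le 5a$. Partition $[d+1]$ into sets $A,B,C$ with $|A|=|B|=a\le|C|$.

Let $P$ be the join of two $5$-cycles $x_1x_2x_3x_4x_5$ and $y_1y_2y_3y_4y_5$. We partially color $P\boxtimes K_{d+1}$ by the following table. The vertex $(v,i)$ receives the entry in column $v$ and in the row of the set containing $i$, where $\ast$ means that it stays uncolored.
\[
\begin{array}{c|ccccc|ccccc}
  & x_1 & x_2 & x_3 & x_4 & x_5 & y_1 & y_2 & y_3 & y_4 & y_5\\ \hline
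A & 1 & \mathbf{5} & 2    & 1          & 2 & 3 & \mathbf{5} & 4    & 3          & 4\\
B & 1 & 2          & 1    & \mathbf{5} & 2 & 3 & 4          & \ast & 3          & 4\\
C & 1 & 2          & \ast & 1          & 2 & 3 & 4          & 3    & \mathbf{5} & 4
\end{array}
\]

Color $1$ occupies the fiber of $x_1$ and a total of $d+1$ vertices in the fibers of $x_3$ and $x_4$. As $x_1$ is adjacent to neither $x_3$ nor $x_4$, this color induces two copies of $K_{d+1}$ with no edges between them. The same holds for colors $2$, $3$ and $4$, with $(x_1;x_3,x_4)$ replaced by $(x_5;x_2,x_3)$, $(y_1;y_3,y_4)$ and $(y_5;y_2,y_3)$, respectively. Color $5$ is used on $d+1+a$ vertices. Each of them is non-adjacent to at least $a$ of the other $d+a$, because $x_2x_4$ and $y_2y_4$ are not edges of $P$. Thus all five color classes induce subgraphs of maximum degree at most $d$, and $|B|+|C|=d+1-a$ vertices are uncolored.

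The graph $J$ is the join of five copies of $P$. Color their blowups as above, using five disjoint sets of five colors. This leaves
\[
5(d+1-a)\le 4(d+1)
\]
vertices of $J\boxtimes K_{d+1}$ uncolored. Split them arbitrarily into four sets of size at most $d+1$, and give each set a new color. In such a set every vertex has at most $d$ neighbors, so we obtain a $d$-defective coloring of $J\boxtimes K_{d+1}$ with at most $25+4=29$ colors.
\end{proof}

It remains to deduce the other two statements.

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $n=30m+r$ with $m=\lfloor n/30\rfloor$, and let $G$ be the join of $m$ copies of $J$ and $r$ single vertices. Then $\chi(G)=30m+r=n$. Given $d\ge 2$, use Theorem~\ref{thm:main} to color the blowup of each copy of $J$ with its own $29$ colors, and give each of the $r$ remaining fibers one new color. This coloring of $G\boxtimes K_{d+1}$ is $d$-defective and has at most $29m+r=n-m$ colors.
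\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
For $d\ge 2$ we have $k=2d^3+2d^2+d+3\ge 29$. Corollary~\ref{cor} with $n=k+1$ gives a graph $G$ with $\chi(G)=k+1$ and $\chi^d(G\boxtimes K_{d+1})\le k$.
\end{proof}

\end{document}
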